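\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\rank}{rank}

\title{On the set of norms of idempotent measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A10; secondary 43A25, 42A05, 06E30}
\keywords{Idempotent measures, Cohen's theorem, spectral norm, derived sets}

\begin{document}

\begin{abstract}
We determine the topological structure of the set of norms of idempotent measures on locally compact abelian groups. Saeki described the part of this set below $(1+\sqrt{17})/4$. We prove that the whole set is closed and nowhere dense, and that the least element of its $k$-th derived set lies between $\sqrt{1+k/2}$ and $\sqrt{k+2}$. For groups of bounded exponent, the norms form a well-ordered set of type $\omega^\omega$ whose $k$-th derived set begins at $k+1$. In particular, the spectral norms of Boolean functions have a gap to the right of every real number. The main inputs are the quantitative idempotent theorem of Green and Sanders and the equidistribution of closed subgroups of compact abelian Lie groups.
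\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex measure $\mu$ on a locally compact abelian group is \emph{idempotent} if $\mu*\mu=\mu$, that is, if its Fourier transform takes only the values $0$ and $1$. Cohen \cite{cohen} determined the algebraic form of these measures. The problem of describing their norms goes back to Rudin \cite[\S 3.7]{rudin}, who showed that no norm lies strictly between $1$ and $\sqrt5/2$, and to Saeki \cite{saeki1}, who replaced $\sqrt5/2$ by the sharp constant $(1+\sqrt2)/2$. In this paper, we describe the structure of the set of norms in its entire range.

Let $\N\subset[0,\infty)$ be the set of total variation norms of all idempotent measures on all locally compact abelian groups. For a compact subgroup $K$, let $m_K$ denote its Haar probability measure. The initial part of $\N$ is given by the main result of \cite{saeki2}.

\begin{theorem}[Saeki]\label{T:saeki}
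An idempotent measure $\mu$ with $1<\|\mu\|<(1+\sqrt{17})/4$ has the form $(\chi_1+\chi_2)m_K$, where $K$ is a compact subgroup and $\chi_1,\chi_2$ are distinct characters of $K$.
\end{theorem}

If $\chi_1/\chi_2$ has order $n$, then the norm of $(\chi_1+\chi_2)m_K$ is
\begin{equation}\label{eq:two}
\frac2n\cot\frac{\pi}{2n}\quad(n\text{ even}),\qquad
\frac2n\csc\frac{\pi}{2n}\quad(n\text{ odd}),\qquad
\frac4\pi\quad(n=\infty).
\end{equation}
Thus $4/\pi$ is the smallest limit point of $\N$. Later work has carried the first gaps over to nonabelian groups and to Schur multipliers; see \cite{mudge-pham,levene}. For large norms, Green and Sanders \cite{GS-boolean,GS} and Sanders \cite{sanders} bounded the number of terms in Cohen's theorem. Cohen's theorem implies that $\N$ is countable, but it gives no information about the closure of $\N$. To our knowledge, it was not known whether $\N$ is dense in some interval.

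Our first result reduces the idempotents of bounded norm to finitely many models, which also predict the norm to any prescribed accuracy. A \emph{pattern} is a finite, possibly empty, list $Q=(Q_1,\dots,Q_r)$, where $Q_i$ is a nonzero trigonometric polynomial with integer coefficients on a compact abelian Lie group $T_i$. Put $\|Q\|=\sum_i\|Q_i\|_{L^1(T_i)}$. A \emph{specialization} of $Q$ is a measure
\[
\sum_{i=1}^r\chi_i\cdot(Q_i\circ\varphi_i)\,m_{K_i},
\]
where $K_i$ is a compact subgroup, $\chi_i$ is a character of $K_i$, and $\varphi_i\colon K_i\to T_i$ is a continuous homomorphism.

\begin{theorem}\label{T:classification}
For all $C,\epsilon>0$, there is a finite set of patterns, with norms in $\N\cap[0,C]$, such that every idempotent measure $\mu$ with $\|\mu\|\le C$ is a specialization of some $Q$ in this set satisfying $\bigl|\|\mu\|-\|Q\|\bigr|<\epsilon$.
\end{theorem}

For $S\subset\RR$, put $S^{(0)}=S$ and let $S^{(k+1)}$ be the set of limit points of $S^{(k)}$ in $\RR$. Our main result is the following.

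\begin{theorem}\label{T:main}
The set $\N$ is closed. For every $k\ge1$, the set $\N^{(k)}$ is nonempty and
\[
\sqrt{1+k/2}\ \le\ \min\N^{(k)}\ \le\ \sqrt{k+2}.
\]
In particular, $\N$ is nowhere dense, and each bounded part of it has finite Cantor--Bendixson rank.
\end{theorem}

By \eqref{eq:two}, the point $4/\pi$ is approached from above, so $\N$ is not well-ordered. This changes when the exponent of the group is bounded. For $m\ge2$, let $\N_m$ be the set of norms of idempotent measures on locally compact abelian groups of exponent dividing $m$.

\begin{theorem}\label{T:exponent}
For every $m\ge2$, the set $\N_m$ is closed and well-ordered of order type $\omega^\omega$. Moreover, $\min\N_m^{(k)}=k+1$ for every $k\ge1$.
\end{theorem}

The \emph{spectral norm} of $f\colon\FF_2^n\to\{0,1\}$ is $\sum_\xi|\hat f(\xi)|$, where $\hat f(\xi)=2^{-n}\sum_xf(x)(-1)^{x\cdot\xi}$.

\begin{cor}\label{C:boolean}
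The spectral norms of the functions $\FF_2^n\to\{0,1\}$, for all $n$ together, form a well-ordered set of type $\omega^\omega$. In particular, every $C\ge0$ is the left endpoint of an open interval containing none of these norms.
\end{cor}

The proofs rest on a compactness statement, Proposition~\ref{P:limit}. It attaches a limiting idempotent to any sequence of idempotents of bounded norm, and shows that an integer invariant, the weight, increases whenever the norm changes in the limit. We then bound the weight by twice the square of the norm.

The technique of combining representations of bounded length with equidistribution on tori and a descent on dimension is used by Bajpai, Das, Kedlaya and Mello \cite{BDKM} for houses of cyclotomic integers. Related arguments appear in Smyth's work on closed sets of Mahler measures \cite{smyth}, and Theorem~\ref{T:exponent} resembles Eberhard's theorem on commuting probabilities \cite{eberhard}. For measures there is a second way to degenerate, besides equidistribution: the supporting subgroups can become incommensurable. The weight accounts for both.

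Our arguments are not effective; see \S\ref{S:effectivity}.

\section{The theorem of Green and Sanders}

We write all groups multiplicatively. If $K$ is a compact subgroup of $G$ and $\gamma\in\widehat G$, then the Fourier transform of $\gamma m_K$ is the indicator function of the coset $\gamma K^\perp$. We use the main theorem of \cite{GS} in the following form.

\begin{theorem}[Green--Sanders]\label{T:GS}
There is a nondecreasing function $L$ such that every idempotent measure $\mu$ on a locally compact abelian group $G$ can be written as
\[
\mu=\sum_{j=1}^{\ell}\epsilon_j\gamma_jm_{K_j},\qquad \ell\le L(\|\mu\|),
\]
with $\epsilon_j=\pm1$, $\gamma_j\in\widehat G$, and $K_j\subset G$ compact subgroups.
\end{theorem}

Such a measure is supported on the compact group $K_1\cdots K_\ell$. \emph{We therefore assume from now on that $G$ is compact.} Its dual is then discrete. For closed subgroups $K,K'$ with annihilators $H,H'$, duality gives
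\begin{equation}\label{eq:index}
m_K(K')=\frac1{[K:K\cap K']}=\frac1{[H':H\cap H']},
\end{equation}
where $1/\infty=0$. We call $K$ and $K'$ \emph{commensurable} if $K\cap K'$ has finite index in both. If they are not commensurable, then $m_K$ and $m_{K'}$ are mutually singular by \eqref{eq:index}.

\begin{definition}
A \emph{block} on a closed subgroup $K$ is a measure $Pm_K$, where $P$ is a nonzero integer combination of characters of $K$. Its \emph{dimension} is the rank of the subgroup of $\widehat K$ generated by the ratios of the characters occurring in $P$.

A decomposition $\mu=\mu_1+\dots+\mu_r$ into blocks is \emph{reduced} if the underlying subgroups are pairwise incommensurable. The \emph{weight} of a decomposition is $\sum_i(2+\dim\mu_i)$.
\end{definition}

\begin{lemma}\label{L:reduced}
Let $\mu$ be a finite sum of blocks.
\begin{enumerate}
\item[(a)] There is a reduced decomposition $\mu=\sum_i\mu_i$, on subgroups which are products of the given ones. It satisfies $\|\mu\|=\sum_i\|\mu_i\|$.
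\item[(b)] All reduced decompositions of $\mu$ have the same weight, denoted $w(\mu)$.
\item[(c)] A decomposition which is not reduced has weight greater than $w(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $K$ has finite index in $K'$. The sum of all extensions to $K'$ of a character $\chi\in\widehat K$ equals $[K':K]\chi$ on $K$ and vanishes elsewhere. Hence a block on $K$ is also a block on $K'$. Its dimension does not change, because $\widehat{K'}\to\widehat K$ has finite kernel.

Two blocks of dimensions $d_1,d_2$ on commensurable subgroups $K_1,K_2$ are thus both blocks on $K_1K_2$. Their sum is either zero or a block of dimension at most $d_1+d_2+1$. Merging them strictly decreases the weight, and repeated merging gives a reduced decomposition. Its blocks are mutually singular, which proves (a).

Given two reduced decompositions, subtract one from the other and group the terms by commensurability class. We obtain mutually singular measures with sum zero, so each of them vanishes. The two decompositions therefore consist of the same measures, on commensurable subgroups. The dimensions agree by the first paragraph. This proves (b), and the merging argument then proves (c).
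\end{proof}

We next bound the weight in terms of the norm. We need the following standard inequality of complex convexity (compare \cite{DGT}), in which $dz$ is Haar probability measure on the unit circle $\TT$:
\begin{equation}\label{eq:convex}
\int_\TT|a+bz|\,dz\ \ge\ \bigl(|a|^2+\tfrac12|b|^2\bigr)^{1/2}.
\end{equation}
To see this, apply Parseval's identity to $(1+tz)^{1/2}$ for $0\le t\le1$. It gives
\begin{equation}\label{eq:Phi}
\int_\TT|1+tz|\,dz=\Phi(t^2),\qquad \Phi(u)=\sum_{n\ge0}\binom{1/2}{n}^2u^n.
\end{equation}
Since $\Phi(u)\ge1+u/4\ge(1+u/2)^{1/2}$, we get \eqref{eq:convex} when $|b|\le|a|$. When $|b|>|a|$, interchanging $a$ and $b$ gives a stronger inequality.

\begin{lemma}\label{L:weight}
A block of dimension $d$ has norm at least $\sqrt{1+d/2}$. Consequently, $w(\mu)\le2\|\mu\|^2$ for every idempotent measure $\mu$.
\end{lemma}

\begin{proof}
Let $Pm_K$ be the block. Its norm is at least the absolute value of any coefficient of $P$, and hence at least $1$. This settles the case $d=0$, and we proceed by induction.

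After multiplying by a character, we may assume that the trivial character occurs in $P$. The characters of $P$ then generate a group $\Lambda\cong\ZZ^d\times F$ with $F$ finite. Since $K\to\widehat\Lambda$ is surjective, the norm of the block is the $L^1$ norm of $P$ on $\widehat\Lambda=\TT^d\times\widehat F$.

The projections to $\ZZ^d$ of the characters of $P$ have a $d$-dimensional convex hull. Choose a facet of it. After a change of basis of $\ZZ^d$ and multiplication by a character, we can write
\[
P=A_0+A_1z+\dots+A_sz^s,\qquad s\ge1,\quad A_s\ne0.
\]
Here the $A_j$ are integer trigonometric polynomials on $\TT^{d-1}\times\widehat F$, and $A_0$, which corresponds to the facet, has dimension $d-1$.

Averaging over the substitutions $z\mapsto\zeta z$ with $\zeta^s=1$ turns $P$ into $A_0+A_sz^s$ and does not increase the norm. By \eqref{eq:convex}, the triangle inequality for integrals with values in $\RR^2$, and the induction hypothesis,
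\[
\|P\|_1\ge\int\bigl(|A_0|^2+\tfrac12|A_s|^2\bigr)^{1/2}
\ge\bigl(\|A_0\|_1^2+\tfrac12\|A_s\|_1^2\bigr)^{1/2}
\ge\Bigl(1+\frac{d-1}2+\frac12\Bigr)^{1/2}.
\]
Finally, a reduced decomposition $\mu=\sum_i\mu_i$ gives $w(\mu)\le2\sum_i\|\mu_i\|^2\le2\|\mu\|^2$.
\end{proof}

\section{Equidistribution of closed subgroups}

All integrals over compact groups are taken with respect to Haar probability measure. We begin with Weyl's criterion for subgroups.

\begin{lemma}\label{L:weyl}
Let $T$ be a compact abelian group, and let $(T_n)$ be closed subgroups indexed by a set equipped with a filter. Suppose that each nontrivial character of $T$ is eventually nontrivial on $T_n$. Then $\int_{T_n}g\to\int_Tg$ for every continuous function $g$ on $T$.
\end{lemma}

\begin{proof}
The assertion holds for characters, whose linear span is dense in $C(T)$.
\end{proof}

To produce limit points, we must also know that such a family of integrals is not eventually constant. For this we use the classical M\"obius inversion of Riemann sums.

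\begin{lemma}\label{L:exact}
Let $T$ be a compact abelian Lie group of positive dimension. Let $\lambda$ range over its characters of infinite order, and put $T_\lambda=\ker\lambda$.
\begin{enumerate}
\item[(a)] Each nontrivial character of $T$ is nontrivial on $T_\lambda$ for all but finitely many $\lambda$.
\item[(b)] Let $g\colon T\to\RR$ be Lipschitz, with $g(z^{-1})=g(z)$. If $\int_{T_\lambda}g=\int_Tg$ for all but finitely many $\lambda$, then $g$ is a trigonometric polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
The annihilator of $T_\lambda$ is $\lambda^\ZZ$. In a finitely generated abelian group, a nontrivial element is a power of only finitely many elements of infinite order. This proves (a).

For (b), let $g_\lambda\colon\TT\to\RR$ be the average of $g$ over the fibers of $\lambda$. Choose a one-parameter subgroup $\theta\colon\RR\to T$ with $\lambda(\theta(t))=e^{it}$. Then
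\[
g_\lambda(e^{it})=\int_{T_\lambda}g(\theta(t)z)\,dz,
\]
so $g_\lambda$ is Lipschitz. Its Fourier coefficients are $\hat g(\lambda^n)$, whence $\sum_nn^2|\hat g(\lambda^n)|^2<\infty$. Writing $\tau$ for the divisor function, we deduce from the Cauchy--Schwarz inequality that
\begin{equation}\label{eq:absolute}
\sum_{n\ge1}\tau(n)|\hat g(\lambda^n)|<\infty.
\end{equation}
Evaluating the Fourier series of $g_\lambda$ at $1$ and using the symmetry of $g$, we obtain
\[
s(\lambda):=\int_{T_\lambda}g-\int_Tg=2\sum_{n\ge1}\hat g(\lambda^n).
\]
By \eqref{eq:absolute}, we may apply M\"obius inversion:
\[
2\hat g(\lambda)=\sum_{n\ge1}\operatorname{Mob}(n)\,s(\lambda^n).
\]
If $s$ vanishes outside a finite set $E$, then $\hat g(\lambda)=0$ unless some power of $\lambda$ lies in $E$. As in (a), only finitely many $\lambda$ have this property. There are also only finitely many characters of finite order, so $\hat g$ has finite support.
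\end{proof}

\section{Classification}

Fix a nonprincipal ultrafilter $\U$ on the positive integers. We say that a statement holds for \emph{almost all} $n$ if it holds on a set belonging to $\U$.

\begin{prop}\label{P:limit}
Let $\mu_n$ be idempotent measures on compact abelian groups $G_n$, with $\sup_n\|\mu_n\|<\infty$. There exist an idempotent measure $\nu$ on a compact abelian group $G$ and a pattern $Q$ with the following properties.
\begin{enumerate}
\item[(a)] For almost all $n$, the measure $\mu_n$ is a specialization of $Q$.
\item[(b)] We have $\lim_\U\|\mu_n\|=\|\nu\|=\|Q\|$.
\item[(c)] For almost all $n$, either $\|\mu_n\|=\|\nu\|$ or $w(\mu_n)<w(\nu)$.
\item[(d)] If every $G_n$ has exponent dividing $m$, then so does $G$, and $\|\mu_n\|\le\|\nu\|$ for almost all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be the ultraproduct of the groups $\widehat{G_n}$, with the discrete topology, and put $G=\widehat\Gamma$. Define $f\colon\Gamma\to\{0,1\}$ by $f((\gamma_n))=\lim_\U\hat\mu_n(\gamma_n)$.

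Apply Theorem~\ref{T:GS} to each $\mu_n$. The number of terms and the signs are the same for almost all $n$. Hence $f$ is a signed sum of indicator functions of finitely many cosets, and each subgroup that occurs is an ultraproduct of subgroups of the $\widehat{G_n}$. Thus $f=\hat\nu$ for an idempotent measure $\nu$ on $G$.

Let $\nu=\sum_{i=1}^r\nu_i$ be the reduced decomposition provided by Lemma~\ref{L:reduced}(a), where $\nu_i$ is a block on $K_i$. The group $H_i=K_i^\perp$ is a finite intersection of ultraproducts of subgroups. It is therefore itself the ultraproduct of some subgroups $H_{n,i}\subset\widehat{G_n}$. Put $K_{n,i}=H_{n,i}^\perp$. We have
\begin{equation}\label{eq:cosets}
f=\sum_{i=1}^r\sum_{k=0}^{s_i}b_{ik}\,1_{\delta_{ik}H_i},
\end{equation}
where the $b_{ik}$ are nonzero integers and, for each $i$, the cosets $\delta_{ik}H_i$ are distinct.

Choose representatives $\delta_{ik}=(\delta_{n,ik})_n$. For almost all $n$, the cosets $\delta_{n,ik}H_{n,i}$ are distinct for each $i$, and the analogue of \eqref{eq:cosets} holds for $\hat\mu_n$. Indeed, if it failed at a point $\gamma_n$ for almost all $n$, then \eqref{eq:cosets} would fail at $(\gamma_n)$. For almost all $n$, we thus have a decomposition into blocks
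\begin{equation}\label{eq:blocks}
\mu_n=\sum_{i=1}^r\mu_{n,i},\qquad
\mu_{n,i}=\Bigl(\sum_kb_{ik}\delta_{n,ik}\Bigr)m_{K_{n,i}}.
\end{equation}

\emph{Proof of (a).} Let $\Lambda_i\subset\Gamma/H_i$ be generated by the elements $\delta_{ik}/\delta_{i0}$, and define $\Lambda_{n,i}\subset\widehat{G_n}/H_{n,i}$ in the same way. Put
\[
T_i=\widehat{\Lambda_i},\qquad Q_i=\sum_kb_{ik}\,\delta_{ik}/\delta_{i0},\qquad Q=(Q_1,\dots,Q_r).
\]
The group $\Lambda_i$ is finitely presented, and each of its defining relations holds in $\Lambda_{n,i}$ for almost all $n$. So for almost all $n$, there is a surjection $\pi_{n,i}\colon\Lambda_i\to\Lambda_{n,i}$ matching the generators. Dually, we get a homomorphism $\varphi_{n,i}\colon K_{n,i}\to T_i$ with image $T_{n,i}=\widehat{\Lambda_{n,i}}$, and
\[
\mu_{n,i}=\delta_{n,i0}\cdot(Q_i\circ\varphi_{n,i})\,m_{K_{n,i}}.
\]
This proves (a). It also gives the first of the formulas
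\begin{equation}\label{eq:blocknorm}
\|\mu_{n,i}\|=\int_{T_{n,i}}|Q_i|,\qquad \|\nu_i\|=\int_{T_i}|Q_i|,
\end{equation}
and the second holds because $K_i\to T_i$ is surjective.

\emph{Proof of (b).} By \eqref{eq:blocknorm} and Lemma~\ref{L:reduced}(a), we have $\|\nu\|=\|Q\|$. By the definition of the ultraproduct,
\begin{equation}\label{eq:faithful}
\text{for each }1\ne\lambda\in\Lambda_i,\quad \pi_{n,i}(\lambda)\ne1\text{ for almost all }n.
\end{equation}
Lemma~\ref{L:weyl} therefore gives $\lim_\U\|\mu_{n,i}\|=\|\nu_i\|$. It remains to show that the cancellation between different blocks in \eqref{eq:blocks} tends to zero.

Let $i\ne j$. Since $K_i$ and $K_j$ are incommensurable, we may assume by symmetry that $[H_j:H_i\cap H_j]=\infty$. For any $N$, choose $N$ elements of $H_j$ which are distinct modulo $H_i$. Their representatives show that $[H_{n,j}:H_{n,i}\cap H_{n,j}]\ge N$ for almost all $n$. By \eqref{eq:index},
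\[
\eta_{n,ij}:=\min\{m_{K_{n,i}}(K_{n,j}),\,m_{K_{n,j}}(K_{n,i})\}\longrightarrow0\quad\text{along }\U.
\]
Put $B=\sum_{i,k}|b_{ik}|$, so that $|\mu_{n,i}|\le Bm_{K_{n,i}}$. The minimum of the measures $|\mu_{n,i}|$ and $|\mu_{n,j}|$ is carried by $K_{n,i}\cap K_{n,j}$, so its mass is at most $B\eta_{n,ij}$.

For complex numbers $a_1,\dots,a_r$, isolating one of largest absolute value shows that
\[
\Bigl|\sum_ia_i\Bigr|\ge\sum_i|a_i|-2\sum_{i<j}\min\{|a_i|,|a_j|\}.
\]
Apply this to the densities of the $\mu_{n,i}$ with respect to $\sum_im_{K_{n,i}}$ and integrate. We obtain
\[
0\le\sum_i\|\mu_{n,i}\|-\|\mu_n\|\le2B\sum_{i<j}\eta_{n,ij},
\]
which proves (b).

\emph{Proof of (c).} By \eqref{eq:faithful}, for almost all $n$ each $\pi_{n,i}$ is injective on the finite torsion subgroup of $\Lambda_i$. For such $n$, Lemma~\ref{L:reduced} applied to \eqref{eq:blocks} gives
\[
w(\mu_n)\le\sum_i(2+\rank\Lambda_{n,i})\le\sum_i(2+\rank\Lambda_i)=w(\nu).
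\]
Suppose that equality holds throughout. Then \eqref{eq:blocks} is reduced, by Lemma~\ref{L:reduced}(c). Moreover, each $\pi_{n,i}$ has torsion kernel, and so is an isomorphism. Hence $T_{n,i}=T_i$, and \eqref{eq:blocknorm} yields
\[
\|\mu_n\|=\sum_i\|\mu_{n,i}\|=\sum_i\|\nu_i\|=\|\nu\|.
\]

\emph{Proof of (d).} The property of having exponent dividing $m$ passes to duals and to ultraproducts, and hence to $\Gamma$ and $G$. The groups $\Lambda_i$ are then finite. By \eqref{eq:faithful}, we have $T_{n,i}=T_i$ for almost all $n$. Thus $\|\mu_n\|\le\sum_i\|\mu_{n,i}\|=\|\nu\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:classification}]
Say that a pattern $Q$ \emph{covers} $\mu$ if $\mu$ is a specialization of $Q$ and $\bigl|\|\mu\|-\|Q\|\bigr|<\epsilon$. Up to isomorphism there are only countably many patterns. List those with norm in $\N\cap[0,C]$ as $Q^1,Q^2,\dots$, allowing repetitions.

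If the theorem fails, then for each $n$ there is an idempotent $\mu_n$ of norm at most $C$ which is covered by none of $Q^1,\dots,Q^n$. By Proposition~\ref{P:limit}(a) and (b), some $Q^j$ covers $\mu_n$ for almost all $n$. In particular it does so for some $n\ge j$, a contradiction.
\end{proof}

\section{Derived sets}

Proposition~\ref{P:limit} bounds the order of a limit point in terms of its size.

\begin{lemma}\label{L:lower}
For $k\ge0$, every nonzero $x\in\N^{(k)}$ is the norm of an idempotent measure of weight at least $k+2$.
\end{lemma}

\begin{proof}
A nonzero idempotent has at least one block, which settles the case $k=0$. Let $x\in\N^{(k+1)}$ be nonzero, and choose nonzero $x_n\in\N^{(k)}\setminus\{x\}$ converging to $x$. By induction, $x_n=\|\mu_n\|$ with $w(\mu_n)\ge k+2$. Proposition~\ref{P:limit} gives an idempotent $\nu$ of norm $x$. Since $x_n\ne x$, part (c) shows that $w(\nu)\ge k+3$.
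\end{proof}

We next construct limit points of high order. Fix $k\ge1$ and put $q=1+z_1+\dots+z_k$. Call a closed subgroup $T\subset\TT^k$ \emph{admissible} if the characters $1,z_1,\dots,z_k$ remain distinct on $T$. In that case, the measure $(z_0+q)m_{\TT\times T}$ is idempotent, where $z_0$ is the coordinate on the first factor. Its norm is
\[
x(T)=\int_Th(|q|),\qquad\text{where } h(t)=\int_\TT|z_0+t|\,dz_0.
\]
The extra variable $z_0$ is included because it makes $h$ transcendental.

\begin{lemma}\label{L:transcendental}
If $T\subset\TT^k$ is a closed subgroup of positive dimension, then $h(|q|)$ is not a trigonometric polynomial on $T$.
\end{lemma}

\begin{proof}
The characters $z_1,\dots,z_k$ generate $\widehat T$, so some $z_j$ has infinite order. This character occurs in the restriction of $|q|^2$ to $T$, since all coefficients of $|q|^2$ are nonnegative. Hence $|q|^2$ is nonconstant on some coset of the identity component of $T$, and therefore on a coset of some circle subgroup. On the latter coset, $|q|^2$ is a nonconstant Laurent polynomial in one variable.

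Suppose that $h(|q|)$ is also a Laurent polynomial there. Any two Laurent polynomials in one variable are algebraically dependent. Thus $u\mapsto h(\sqrt u)$ is algebraic on some open interval, which we may take to lie in $(0,1)$ or in $(1,\infty)$. By \eqref{eq:Phi}, this function equals $\Phi(u)$ on $(0,1)$ and $\sqrt u\,\Phi(1/u)$ on $(1,\infty)$. In either case $\Phi$ is algebraic, and hence so is $\Phi''$.

However, $\binom{1/2}{n}^2\sim1/(4\pi n^3)$, so
\[
\Phi''(u)\sim\frac1{4\pi}\log\frac1{1-u}\qquad(u\to1^-).
\]
This is incompatible with a Puiseux expansion at $u=1$.
\end{proof}

\begin{lemma}\label{L:upper}
If $T$ is admissible of dimension $d$, then $x(T)\in\N^{(d)}$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Let $d\ge1$, and let $\lambda$ range over the characters of $T$ of infinite order. Each $T_\lambda$ has dimension $d-1$. By Lemma~\ref{L:exact}(a), all but finitely many of the $T_\lambda$ are admissible, and for these $x(T_\lambda)\in\N^{(d-1)}$. By Lemma~\ref{L:weyl}, we have $x(T_\lambda)\to x(T)$ as $\lambda$ leaves finite sets.

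The function $h(|q|)$ is Lipschitz and invariant under inversion. Lemmas~\ref{L:exact}(b) and~\ref{L:transcendental} therefore show that $x(T_\lambda)\ne x(T)$ for infinitely many $\lambda$. Hence $x(T)\in\N^{(d)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The set $\N$ is closed by Proposition~\ref{P:limit}(b). Nonzero idempotents have norm at least $1$, so $0$ is not a limit point. For $k\ge1$ and $x\in\N^{(k)}$, Lemmas~\ref{L:lower} and~\ref{L:weight} give $k+2\le2x^2$. On the other hand, $x(\TT^k)\in\N^{(k)}$ by Lemma~\ref{L:upper}, and
\[
x(\TT^k)=\|z_0+q\|_{L^1(\TT^{k+1})}\le\|z_0+q\|_{L^2(\TT^{k+1})}=\sqrt{k+2}.
\]
Finally, an open interval contained in $\N$ would lie in every $\N^{(k)}$, contrary to the lower bound. So the closed set $\N$ is nowhere dense.
\end{proof}

\section{Groups of bounded exponent}

On a group of bounded exponent every block has dimension zero, so limit points can arise only when subgroups become incommensurable. The next lemma shows that this does happen, starting from finite groups. For a prime $p$, let $F_p$ be the set of norms of nonzero idempotent measures on finite elementary abelian $p$-groups.

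\begin{lemma}\label{L:plusone}
We have $F_p+1\subset F_p^{(1)}$. Consequently, $k+1\in F_p^{(k)}$ for every $k\ge0$.
\end{lemma}

\begin{proof}
Let $\mu\ne0$ be an idempotent of norm $y$ on a finite elementary abelian $p$-group $G$. Let $Z$ be a cyclic group of order $p$, with a nontrivial character $\chi$. On $G\times Z\times Z^n$, put
\[
\mu_n=\mu\otimes m_Z\otimes m_{Z^n}+m_G\otimes\chi m_Z\otimes m_{\{1\}}.
\]
The two summands are idempotent and their convolution is zero, so $\mu_n$ is idempotent. Separating the points with trivial last coordinate, we find
\[
\|\mu_n\|=(1-p^{-n})y+\frac1p\sum_{g\in G}\sum_{c\in Z}
\Bigl|p^{-n}\mu(\{g\})+\frac{\chi(c)}{|G|}\Bigr|.
\]
The last term lies between $1-p^{-n}y$ and $1+p^{-n}y$. The upper bound is strict, because $\mu\ne0$ and $\chi$ takes at least two values. Hence $\|\mu_n\|<y+1$ and $\|\mu_n\|\to y+1$, which proves the first assertion.

Taking derived sets gives $F_p^{(k)}+1\subset F_p^{(k+1)}$. Since $1\in F_p$, the second assertion follows.
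\end{proof}

We also recall how derived sets control order types.

\begin{lemma}\label{L:ordinal}
Let $S\subset[0,\infty)$ be well-ordered. If every $S^{(k)}$ is nonempty and $\min S^{(k)}\to\infty$, then $S$ has order type $\omega^\omega$.
\end{lemma}

\begin{proof}
Every real number is the left endpoint of an open interval disjoint from $S$. So a point $x\in S^{(k+1)}$ is the limit of a strictly increasing sequence in $S^{(k)}$. By induction, for $x\in S^{(k)}$ and $\eta>0$, the set $S\cap(x-\eta,x]$ has type at least $\omega^k$. Thus $S$ has type at least $\omega^\omega$.

Conversely, a bounded set of type $\omega^k$ has nonempty $k$-th derived set. This follows by induction, on splitting the set into $\omega$ consecutive pieces of type $\omega^{k-1}$. Every proper initial segment of $S$ is bounded, and hence has type less than $\omega^k$ for some $k$. Thus $S$ has type at most $\omega^\omega$.
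\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exponent}]
Suppose that $x_n\in\N_m$ and $x_n\to x$. By Proposition~\ref{P:limit}(b) and (d), we have $x\in\N_m$, and $x_n\le x$ for almost all $n$. Hence $\N_m$ is closed and contains no strictly decreasing infinite sequence.

On a group of exponent dividing $m$, the weight of an idempotent is twice the number of blocks in its reduced decomposition. Each step of the induction in Lemma~\ref{L:lower} stays among such groups by Proposition~\ref{P:limit}(d), and therefore adds at least one block. So every nonzero $x\in\N_m^{(k)}$ is the norm of an idempotent with at least $k+1$ mutually singular blocks. Each has norm at least $1$, whence $x\ge k+1$.

For a prime $p\mid m$ we have $F_p\subset\N_m$, so $k+1\in\N_m^{(k)}$ by Lemma~\ref{L:plusone}. The order type is now given by Lemma~\ref{L:ordinal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:boolean}]
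A function $f\colon\FF_2^n\to\{0,1\}$ is the Fourier transform of the idempotent measure with masses $\hat f(\xi)$. The set of spectral norms is therefore $F_2\cup\{0\}\subset\N_2$. Apply Theorem~\ref{T:exponent} and Lemmas~\ref{L:plusone} and~\ref{L:ordinal}.
\end{proof}

\section{Remarks on effectivity}\label{S:effectivity}

Green and Sanders give an explicit function $L$ in Theorem~\ref{T:GS}, but our bounds on derived sets use only its existence. On the other hand, the proof of Proposition~\ref{P:limit} is a compactness argument. It does not list the patterns in Theorem~\ref{T:classification}, and it gives no lower bound for the length of the gaps in Corollary~\ref{C:boolean}.

Theorem~\ref{T:main} determines $\min\N^{(k)}$ up to a factor of $\sqrt2$. We have not determined its exact value for any $k\ge2$, nor whether $k^{-1/2}\min\N^{(k)}$ converges.

\begin{thebibliography}{99}

\bibitem{BDKM} J.~Bajpai, S.~Das, K.~S.~Kedlaya, and J.~Mello. On the classification of small cyclotomic integers. arXiv:2609.05853, 2026.

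\bibitem{cohen} P.~J.~Cohen. On a conjecture of Littlewood and idempotent measures. \emph{Amer. J. Math.}, 82:191--212, 1960.

\bibitem{DGT} W.~J.~Davis, D.~J.~H.~Garling, and N.~Tomczak-Jaegermann. The complex convexity of quasi-normed linear spaces. \emph{J. Funct. Anal.}, 55:110--150, 1984.

\bibitem{eberhard} S.~Eberhard. Commuting probabilities of finite groups. \emph{Bull. Lond. Math. Soc.}, 47:796--808, 2015.

\bibitem{GS-boolean} B.~Green and T.~Sanders. Boolean functions with small spectral norm. \emph{Geom. Funct. Anal.}, 18:144--162, 2008.

\bibitem{GS} B.~Green and T.~Sanders. A quantitative version of the idempotent theorem in harmonic analysis. \emph{Ann. of Math. (2)}, 168:1025--1054, 2008.

\bibitem{levene} R.~H.~Levene. Norms of idempotent Schur multipliers. \emph{New York J. Math.}, 20:325--352, 2014.

\bibitem{mudge-pham} J.~Mudge and H.~L.~Pham. Idempotents with small norms. \emph{J. Funct. Anal.}, 270:4597--4603, 2016.

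\bibitem{rudin} W.~Rudin. \emph{Fourier Analysis on Groups}. Interscience, New York, 1962.

\bibitem{saeki1} S.~Saeki. On norms of idempotent measures. \emph{Proc. Amer. Math. Soc.}, 19:600--602, 1968.

\bibitem{saeki2} S.~Saeki. On norms of idempotent measures. II. \emph{Proc. Amer. Math. Soc.}, 19:367--371, 1968.

\bibitem{sanders} T.~Sanders. Bounds in Cohen's idempotent theorem. \emph{J. Fourier Anal. Appl.}, 26, 2020.

\bibitem{smyth} C.~Smyth. Closed sets of Mahler measures. \emph{Proc. Amer. Math. Soc.}, 146:2359--2372, 2018.

\end{thebibliography}
\end{document}
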